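\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{paralist}
\usepackage[bookmarks]{hyperref}

\title{Omega numbers via recursive betting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\pass}{pass}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We show that a left-r.e.\ real $x$ is Martin-L\"of random if and only if no partial-recursive martingale succeeds on the binary expansion of either $x$ or $x+1/3$. Chaitin's Omega numbers are therefore characterized by gamblers who compute their stakes and bet on digits from left to right. A recursive real can take the place of $1/3$ exactly when its binary expansion has bounded runs. We also determine the power of non-monotonic betting on left-r.e.\ sets. Kolmogorov--Loveland randomness, although weaker than Martin-L\"of randomness in general, coincides with it on these sets and even on all limit-recursive sets. In contrast, some left-r.e.\ set is injective random without being Martin-L\"of random.
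\end{abstract}

\section{Betting on left-r.e.\ reals}

Someone hands you a program which prints an increasing sequence of rationals in the unit interval, and offers you even money on each binary digit of the limit. If the limit is not random, can you get rich? Such limits are called \emph{left-r.e.}, and the Martin-L\"of random ones are exactly the halting probabilities of universal prefix-free machines, or \emph{Omega numbers} \cite{CHKW01,KS01}. On every other left-r.e.\ real some martingale wins, but the usual one is only approximable from below. A gambler who wants to follow it cannot work out what to stake. This is Schnorr's objection to Martin-L\"of's definition \cite{Sch71}.

Attempts to meet the objection with recursive bets on digits have failed one after another. Strategies which play from left to right miss some non-random sequences, even if they may be partial \cite{MSU98}. So do strategies which visit the positions in any fixed recursive order, as Kastermans and Lempp showed \cite{KL10}; see also \cite{BHKM12}. Liu and Meng \cite{LM26} recently settled a long-standing problem \cite{MN06} by showing that an adaptive order does not suffice either, and Kjos-Hanssen \cite{Kjo26} obtained a counterexample below $\emptyset^{(5)}$. Positive results have needed a different game, with bets on clopen sets \cite{MMS06} or with non-monotonic bets on an encoding of the sequence \cite{Pet26}. Petrovi\'c \cite{Pet26} showed that no recursive measure-preserving encoding does the same for left-to-right strategies. For left-r.e.\ sets, Kjos-Hanssen, Stephan and Teutsch \cite{KST} measured the gap between testing and betting in the arithmetic hierarchy: the index set is $\Sigma_3$-complete for Martin-L\"of randomness and $\Pi_4$-complete for computable randomness.

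We shall see that for left-r.e.\ reals the gap closes, and that the gambler need not even change the order of play. If she cannot win on the digits of a non-random left-r.e.\ real $x$, then she can win on the digits of $x+1/3$.

\paragraph{Notation.} We identify a set with its characteristic sequence, write $X\restr n$ for the first $n$ bits of $X$, and put $\real(X)=\sum_n X(n)2^{-n-1}$. A real has a randomness property if the binary expansion of its fractional part has it. A set is \emph{left-r.e.}\ if it has a lexicographically non-decreasing recursive approximation. For a string $\sigma$, we use $[\sigma]$ both for the class of sequences extending $\sigma$ and for the interval $[0.\sigma,\,0.\sigma+2^{-|\sigma|})$. Lebesgue measure is $\lambda$, and $\lambda(C\mid\sigma)$ is the relative measure of $C$ in $[\sigma]$. The distance from $t$ to the nearest integer is $\|t\|$, and $K$ is prefix-free complexity. The books \cite{DH10,N09} contain the standard facts which we use.

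A \emph{Martin-L\"of test} is a sequence of uniformly effectively open sets $U_n$ with $\lambda(U_n)\le 2^{-n}$, and $U_{n,s}$ is the finite part of $U_n$ enumerated by stage $s$. A point is \emph{Martin-L\"of random} if it lies outside $\bigcap_n U_n$ for every test. One \emph{universal} test captures all non-random points. A random $X$ satisfies $K(X\restr n)\ge n-O(1)$. It also lies in only finitely many members of any \emph{Solovay test}, that is, an effective sequence of open sets or rational intervals whose measures have a finite sum.

\begin{defn}
A \emph{partial martingale} is a partial-recursive function $M$ from strings to non-negative rationals such that, whenever $M(\sigma0)$ or $M(\sigma1)$ is defined, all three terms of the equation
\[
2M(\sigma)=M(\sigma0)+M(\sigma1)
\]
are defined and the equation holds. It \emph{succeeds} on $X$ if it is defined and unbounded on the prefixes of $X$. A sequence on which no partial martingale succeeds is \emph{partial computably random}, or \emph{PC-random}. Allowing only total $M$ gives \emph{computable randomness}.
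\end{defn}

\noindent
If $X$ is not PC-random then, by the usual savings trick, some partial martingale with positive values tends to infinity along $X$. The partial martingales with positive values can be listed effectively.

\begin{defn}
A sequence $X$ is \emph{injective random} \cite{MN06} if $X\circ\pi$ is PC-random for every recursive injection $\pi:\omega\to\omega$. It is \emph{Kolmogorov--Loveland random} \cite{MSU98} if no partial martingale succeeds on a sequence of bits read from $X$ by a partial-recursive rule which chooses the next unread position from the bits seen so far.
\end{defn}

\noindent
Total rules and martingales define the same Kolmogorov--Loveland randoms \cite{Mer03}. Each notion in the following list implies the next: Martin-L\"of, Kolmogorov--Loveland, injective, partial computable, and computable randomness.

A real $q$ has \emph{bounded runs} if the blocks of equal digits in its binary expansion have bounded length, or equivalently if $\inf_{n\ge0}\|2^nq\|>0$. Every non-dyadic rational has bounded runs. Our main result is the following.

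\begin{thm}\label{thm:main}
For a recursive real $q$, the following are equivalent:
\begin{enumerate}[\scshape (i)]
\item $q$ has bounded runs.
\item A left-r.e.\ real $x$ is Martin-L\"of random if and only if both $x$ and $x+q$ are PC-random.
\end{enumerate}
\end{thm}

\noindent
Sections~\ref{sec:grids} and~\ref{sec:runs} prove the two directions. Afterwards we ask whether a change in the order of play can replace the shift. An adaptive order can (Theorem~\ref{thm:kl}), but all fixed recursive orders together cannot (Theorem~\ref{thm:inj}).

\section{Two grids}\label{sec:grids}

An approximation to a left-r.e.\ real $x$ eventually passes every point below $x$. We use this to turn a test which captures $x$ into a function, known to the gambler below $x$, whose averages just to the left of $x$ oscillate. We then show that gamblers on $x$ and $x+q$ together force all such averages to converge. A gambler who has read $n$ digits can no longer move capital across a point of her grid of mesh $2^{-n}$, but her partner can.

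Shifted grids are a standard tool in harmonic analysis, and the condition on $q$ appears in Mei's theorem on dyadic BMO \cite{Mei03}. They have been used to pass from martingales to derivatives in \cite{BMN16,MNZ16}. The relation between betting and oscillating slopes of Lipschitz functions is studied in \cite{FKNS14}. Our difficulty is that the function is unavailable at $x$ and to its right, so its slopes over the grid intervals containing $x$ cannot serve as a martingale.

Throughout this section $h_n=2^{-n}$, and constants in $O(\cdot)$ do not depend on $n$. A function $g:\R\to\R$ is \emph{recursive below $x$} if some algorithm approximates $g(t)$ to any precision from approximations to $t$, provided that $t<x$. A \emph{profile} for $x$ is a measurable $f:\R\to[0,1]$, zero on the negative reals, whose integral $F(t)=\int_0^tf$ is recursive below $x$.

Let $Z=\sum_{j\ge0}2^{-j}Z_j$, where the $Z_j$ are independent exponential random variables of mean~1. Then $Z$ has mean 2 and a density bounded by 1. The \emph{averages} of a profile $f$ are the functions
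\[
P_n(t)=\mathbb E\,f(t-h_nZ).
\]

\begin{lemma}\label{lem:osc}
If $x\in(0,1)$ is left-r.e.\ and not Martin-L\"of random, then $x$ has a profile for which $P_n(x)$ does not converge.
\end{lemma}

\begin{proof}
Let $0=x_0<x_1<\cdots$ be a recursive sequence of rationals with limit $x$, and let $(U_n)$ be a test on $\R$ which captures $x$. For rational $a$, put
\[
O_s(a,k)=\bigcup_{j\le s}\bigl(U_{j+k+1,s}\cap(a+2^{-j},\infty)\bigr).
\]
For every $r>0$, the set $\bigcup_sO_s(a,k)$ meets $(a,a+r)$ in measure at most $\sum_{2^{-j}<r}2^{-j-k-1}\le2^{-k}r$. If $a<x$, then one neighborhood of $x$ lies in $O_s(a,k)$ for all large $s$.

Let $E_0=(0,x)$. A point $t\in E_k$ belongs to $E_{k+1}$ if
\[
(\exists s\ge k)\:[\,t>x_s\text{ and }t\in O_s(a,k)\,],
\]
where $a$ is the left endpoint of the component of $E_k$ containing $t$. By induction, $E_k\cap(0,x_s)$ is a finite union of rational open intervals which we can compute from $k$ and $s$, and $E_k$ has a last component $(x-r_k,x)$. Also $E_{k+1}\subseteq(x_k,x)$. For $t\in(0,x)$, let $f(t)\in\{0,1\}$ be the parity of the largest $k$ with $t\in E_k$, and let $f=0$ elsewhere. On each $(0,x_s)$ this is a step function computable from $s$, so $f$ is a profile.

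On $(x-r_k,x)$ we have $f=k\bmod2$ outside a set of measure at most $2^{-k}r_k$. Choose $n$ with $h_n\le2^{-k/2}r_k<2h_n$. Then
\[
|P_n(x)-(k\bmod2)|\le\Pr(h_nZ\ge r_k)+2^{-k}r_k/h_n\le4\cdot2^{-k/2}.
\]
Since $n$ tends to infinity with $k$, both 0 and 1 are limit points of $P_n(x)$.
\end{proof}

The next definition describes how the winnings from a series of bets behave on a PC-random sequence.

\begin{defn}
Let $\theta=(\theta_n)$ be a bounded sequence of non-negative reals, and let $S_N=\sum_{n<N}\theta_n^2$. A sequence $(a_N)$ is \emph{$\theta$-tame} if either $S_N$ is bounded and $a_N$ converges, or $S_N$ is unbounded and $a_N=o(S_N)$. For another bounded non-negative sequence $\eta$, we write $\eta\lesssim\theta$ if $\sum_{n<N}\eta_n^2=O(1+S_N)$.
\end{defn}

\noindent
The $\theta$-tame sequences form a vector space. If $\eta\lesssim\theta$, then every $\eta$-tame sequence is $\theta$-tame, and so is every sequence which is $O(\eta_N)$. We write
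\[
\theta^*_n=\sum_{m\le n}2^{m-n}\theta_m.
\]
By Cauchy--Schwarz, $(\theta_n^*)^2\le2\sum_{m\le n}2^{m-n}\theta_m^2$, and hence $\theta^*\lesssim\theta$.

\begin{lemma}\label{lem:signed}
Let $X$ be PC-random, and let $(c_n)$ be a bounded sequence of reals such that $c_n$ can be computed uniformly from $X\restr n$. Then $G_N=\sum_{n<N}c_n(2X(n)-1)$ is $(|c_n|)$-tame.
\end{lemma}

\begin{proof}
Let $S_N=\sum_{n<N}c_n^2$. Replacing $c_n$ by a rational within $2^{-n}$ changes $G_N$ and $S_N$ by convergent sequences, so we may assume that the $c_n$ are rational and computed exactly. Let $\eps\ne0$ be a rational with $|\eps c_n|\le1/2$ for all $n$. Then $\prod_{n<N}(1+\eps c_n(2X(n)-1))$ is the value at $X\restr N$ of a partial martingale, which we leave undefined wherever the algorithm fails to produce a legal stake. Thus the product is bounded. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, using both $\eps$ and $-\eps$ gives
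\begin{equation}\label{eq:kelly}
|G_N|\le|\eps|S_N+C_\eps
\end{equation}
for some constant $C_\eps$. This settles the case where $S_N$ is unbounded.

If $S_N$ is bounded, then so is $G_N$. Suppose $\liminf G_N<a<b<\limsup G_N$ for rationals $a$ and $b$. Keep the stakes $c_n$ from each time that $G$ falls below $a$ until it next exceeds $b$, and replace the other stakes by 0. The new winnings are unbounded, contrary to \eqref{eq:kelly} for the new stakes.
\end{proof}

\begin{lemma}\label{lem:one}
Let $q$ be recursive and $x+q$ be PC-random. Let $I_n$ be the closed interval between consecutive points of $h_n\Z-q$ which contains $x$. Let $\Xi_n$ be $C^2$ functions, uniformly computable on $I_n$, such that $\Xi_n$ vanishes at both endpoints of $I_n$ and $\Xi_n''=O(\eta_n/h_n)$ on $I_n$, where $\eta$ is bounded. Then $\sum_{n<N}\Xi_n'(x)$ is $\eta$-tame.
\end{lemma}

\begin{proof}
Put $H_N=\sum_{n\le N}\Xi_n$, so that $H_N''=O(\eta_N^*/h_N)$ on $I_N$. Let $G_N$ be the mean of $\sum_{n<N}\Xi_n'$ over $I_N$. As $\Xi_N'$ has mean zero on $I_N$, the numbers $G_N$ and $G_{N+1}$ are the means of the same function $H_N'$ over $I_N$ and over its half $I_{N+1}$. Therefore
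\[
G_{N+1}-G_N=c_N(2X(N)-1),
\]
where $X$ is the binary expansion of the fractional part of $x+q$, and $2c_N$ is the mean of $H_N'$ over the right half of $I_N$ minus its mean over the left half. We have $c_N=O(\eta_N^*)$. From $X\restr N$ we can find $I_N$, evaluate $H_N$ at its endpoints and midpoint, and so compute $c_N$. By Lemma~\ref{lem:signed}, $G_N$ is $\eta$-tame. It differs from $\sum_{n<N}\Xi_n'(x)$ by $O(\eta_N^*)$.
\end{proof}

With a second grid we can drop the condition at the endpoints. By extrapolating, we can also avoid looking at $x$ or beyond it.

\begin{lemma}\label{lem:two}
Let $q$ be recursive with bounded runs, and let $x$ and $x+q$ be PC-random. Let $\Psi_n$ be $C^2$ functions, uniformly recursive below $x$, such that
\begin{equation}\label{eq:size}
\Psi_n^{(j)}=O(\eta_nh_n^{1-j})\quad\text{on }[x-9h_n,x]\qquad(j=0,1,2),
\end{equation}
where $\eta$ is bounded. Then $\sum_{n<N}\Psi_n'(x)$ is $\eta$-tame.
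\end{lemma}

\begin{proof}
Let $\Phi_n=\sum_{m<n}\Psi_m$, so that $\Phi_n''=O(\eta_n^*/h_n)$ on $[x-9h_n,x]$. Define
\[
\widehat\Phi_n(t)=2\Phi_n(t-4h_n)-\Phi_n(t-8h_n)
\]
and $\Xi_n=\widehat\Phi_{n+1}-\widehat\Phi_n$. Explicitly,
\begin{multline*}
\Xi_n(t)=\bigl[2\Phi_n(t-2h_n)-3\Phi_n(t-4h_n)+\Phi_n(t-8h_n)\bigr]\\
+\bigl[2\Psi_n(t-2h_n)-\Psi_n(t-4h_n)\bigr].
\end{multline*}
For $|t-x|\le h_n$, all the arguments lie in $[x-9h_n,x-h_n]$, so $\Xi_n(t)$ is uniformly computable there. The first bracket vanishes on affine functions, so in it we may subtract from $\Phi_n$ its tangent line at $x$. This gives
\[
\Xi_n^{(j)}(t)=O(\eta_n^*h_n^{1-j})\qquad(|t-x|\le h_n,\ j=0,1,2).
\]

Now let
\[
\chi_n(t)=\frac{\sin^2(\pi2^nt)}{\sin^2(\pi2^nq)}.
\]
This function equals 0 on $h_n\Z$ and 1 on $h_n\Z-q$. Because $q$ has bounded runs, the denominators stay away from zero, and $\chi_n^{(j)}=O(h_n^{-j})$ for $j\le2$. Thus Lemma~\ref{lem:one}, with $\eta^*$ for $\eta$, applies to $\chi_n\Xi_n$ with shift 0 and to $(1-\chi_n)\Xi_n$ with shift $q$. Adding the two conclusions, we find that
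\[
\sum_{n<N}\Xi_n'(x)=\widehat\Phi_N'(x)=\Phi_N'(x)+O(\eta_N^*)
\]
is $\eta$-tame. Hence so is $\Phi_N'(x)$.
\end{proof}

When $x$ is an Omega number, the conclusion of the next theorem follows from the limit theorem of Barmpalias and Lewis-Pye \cite{BL17}. We obtain it from betting alone.

\begin{thm}\label{thm:conv}
Let $q$ be recursive with bounded runs, and let $x$ and $x+q$ be PC-random. Then $P_n(x)$ converges for every profile $f$ for $x$.
\end{thm}

\begin{proof}
For functions $g$ which vanish on the negative reals, let
\[
T_ng(t)=\mathbb E\,g(t-h_nZ_0)=\frac1{h_n}\int_{-\infty}^tg(v)\,e^{(v-t)/h_n}\,dv.
\]
If $0\le g\le1$, then $T_ng$ is Lipschitz with constant $2^n$. If $g$ is continuous, then
\begin{equation}\label{eq:ode}
h_n(T_ng)'=g-T_ng.
\end{equation}
The definition of $Z$ gives $P_n=T_nP_{n+1}$. Consequently all the $P_n$ are smooth, and
\begin{equation}\label{eq:chain}
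h_nP_n'=P_{n+1}-P_n.
\end{equation}
They are also uniformly recursive below $x$. Indeed the operators $T_m$ preserve this property, $T_nf=(F-T_nF)/h_n$ has it, and the Lipschitz bound on $T_nf$ shows that $T_m\cdots T_{n+1}T_nf$ is within $2^{n-m}$ of $P_n$.

We measure the oscillation at scale $h_n$ by the variance
\[
\theta_n^2=T_n(P_{n+1}^2)(x)-P_n(x)^2=T_n\bigl((P_{n+1}-P_n(x))^2\bigr)(x),
\]
with $\theta_n\in[0,1]$. Put $\eta_n=\theta_n+\theta_{n+1}+\theta_{n+2}+\theta_{n+3}$, so that $\eta\lesssim\theta$. For $g\ge0$ and $t\le x$ we have $T_ng(t)\le e^{(x-t)/h_n}T_ng(x)$. By Cauchy--Schwarz it follows that
\begin{equation}\label{eq:local}
|P_n(t)-P_n(x)|\le T_n\bigl(|P_{n+1}-P_n(x)|\bigr)(t)\le e^{(x-t)/h_n}\theta_n\qquad(t\le x).
\end{equation}
The kernel of $T_n$ at $x$ gives weight more than $1/2$ to $[x-h_n,x]$, so some $t$ in this interval has $|P_{n+1}(t)-P_n(x)|\le2\theta_n$. Together with \eqref{eq:local} for $n+1$, this yields
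\[
|P_{n+1}(x)-P_n(x)|\le2\theta_n+e^2\theta_{n+1}.
\]
Therefore each of $P_n,\dots,P_{n+3}$ equals $P_n(x)+O(\eta_n)$ on $J_n=[x-9h_n,x]$. By \eqref{eq:chain} and its derivative, the $j$th derivatives of $P_n$ and $P_{n+1}$ are $O(\eta_nh_n^{-j})$ on $J_n$ for $j=1,2$.

Fix an exponent $k\in\{1,2\}$, and let $Q_n=T_n(P_{n+1}^k)$. By \eqref{eq:local}, $Q_n=P_n(x)^k+O(\eta_n)$ on $J_n$. By \eqref{eq:ode} and its derivative, $Q_n^{(j)}=O(\eta_nh_n^{-j})$ there for $j=1,2$. The same estimates hold for $P_n^k$ and $P_{n+1}^k$. Hence the functions
\[
\Psi_n=h_n\bigl(Q_n+P_{n+1}^k-2P_n^k\bigr)
\]
satisfy \eqref{eq:size}, and they are uniformly recursive below $x$. Writing $R_n=P_n^k+2h_n(P_n^k)'$, we obtain from \eqref{eq:ode} that
\[
\Psi_n'=R_{n+1}-R_n-(Q_n-P_n^k).
\]
At $x$, the term $Q_n-P_n^k$ is 0 if $k=1$ and $\theta_n^2$ if $k=2$. Moreover $R_N(x)=P_N(x)^k+O(\eta_N)$. Summing over $n<N$ and applying Lemma~\ref{lem:two}, we conclude that both
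\[
P_N(x)\qquad\text{and}\qquad P_N(x)^2-\sum_{n<N}\theta_n^2
\]
are $\theta$-tame. Since $P_N(x)$ is bounded, the second sequence can be $\theta$-tame only if $\sum_n\theta_n^2<\infty$. Then tameness of the first means that it converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textsc{(i)}$\implies$\textsc{(ii)}]
If $x$ is Martin-L\"of random, then so is $x+q$, and both are PC-random. Conversely, let $x$ be left-r.e.\ with $x$ and $x+q$ PC-random. After subtracting an integer, $x\in(0,1)$. By Theorem~\ref{thm:conv} and Lemma~\ref{lem:osc}, $x$ is Martin-L\"of random.
\end{proof}

One might expect any notion of a random \emph{number} to be unaffected by adding a rational. For left-r.e.\ reals, this demand leaves no room between PC-randomness and Martin-L\"of randomness.

\begin{cor}
If a class of PC-random reals is closed under adding $1/3$, then all of its left-r.e.\ members are Martin-L\"of random.
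\end{cor}

\section{Shifts with long runs}\label{sec:runs}

If $q$ has arbitrarily long runs, then the two grids nearly coincide at infinitely many scales. At these scales we can play against both gamblers at once. The construction adapts the standard way of building compressible PC-random sequences \cite{MSU98}, \cite[Section~7.4]{N09}, and it completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:runs}
Let $q$ be a recursive real which does not have bounded runs. Then there is a left-r.e.\ real $x$ such that $x$ and $x+q$ are PC-random but $x$ is not Martin-L\"of random.
\end{thm}

\begin{proof}
Compute $0=n_0<n_1<\cdots$ and integers $k_i$ such that $|q-k_i2^{-n_i}|<2^{-n_i-i-3}$ for $i\ge1$. A string of length $n_i$ has \emph{level} $i$. For such a string $\sigma$, let $\sigma^+$ be the string of the same length obtained by adding $k_i$ modulo $2^{n_i}$; the empty string is left unchanged. A \emph{child} of $\sigma$ is an extension $\tau$ of level $i+1$ such that $\tau^+$ extends $\sigma^+$. For $i\ge1$ the shifts $k_i2^{-n_i}$ and $k_{i+1}2^{-n_{i+1}}$ differ by less than $2^{-n_i-i-2}$. So for every $i$, all but a fraction at most $2^{-i-2}$ of the extensions of level $i+1$ are children.

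List the partial martingales with positive values as $M_0,M_1,\dotsc$. For $\tau$ of level $i$, let $m_e(\tau)=1$ if $i\le2^e$. Otherwise let $m_e(\tau)=M_e(\tau)/M_e(\tau\restr n_{2^e})$, or 0 if this is undefined. Put
\[
L(\tau)=\sum_e2^{-e-2}\bigl(m_e(\tau)+m_e(\tau^+)\bigr).
\]
Since $\tau\mapsto\tau^+$ is injective, the sum of $L$ over the children of a string $\sigma$ of level $i$ is at most $2^{n_{i+1}-n_i}L(\sigma)$. Let $c_0=1$ and $c_{i+1}=c_i/(1-2^{-i-2})$, so that $c_i\le2$. If $L(\sigma)\le c_i$, then some child $\tau$ has $L(\tau)\le c_{i+1}$. Starting from the empty string $\sigma_0$, let $\sigma_{i+1}$ be the leftmost such child of $\sigma_i$. Put $A=\bigcup_i\sigma_i$ and $A^+=\bigcup_i\sigma_i^+$.

As $L$ is approximable from below, $A$ is the leftmost path through a co-r.e.\ tree, and so it is left-r.e. No $M_e$ tends to infinity along $A$ or $A^+$, so both are PC-random. Also $\real(A^+)\equiv\real(A)+q\pmod1$.

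It remains to compress $\sigma_i$. For each $e$ with $2^e<i$, record the first level $j\le i$, if any, with $m_e(\sigma_j)=0$, and the first with $m_e(\sigma_j^+)=0$. This takes $O(\log^2i)$ bits and names $O(\log i)$ levels. Suppose that level $j+1\le i$ is not named. The record tells us which terms of $L$ vanish at $\sigma_j$. These vanish at every child of $\sigma_j$, and all other terms are non-zero at $\sigma_{j+1}$. Given $\sigma_j$, wait for a child at which all these other terms have been computed and have sum at most $c_{j+1}$, while every child to its left has been seen to exceed $c_{j+1}$. Only finitely many terms need computing, and the child we find is $\sigma_{j+1}$.

So a description of $\sigma_i$ needs only $i$, the record, and the blocks of bits at the named levels. Every other level saves at least one bit, and therefore $K(\sigma_i)\le n_i-i+O(\log^2i)$. Thus $x=\real(A)$ is not Martin-L\"of random.
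\end{proof}

\noindent
In particular, the case $q=0$ shows that one grid is not enough.

\section{Adaptive scanning}

We now keep the real fixed and let the gambler choose the order of play. Merkle, Miller, Nies, Reimann and Stephan \cite{MMNRS06} showed that both halves of a recursive splitting of a limit-recursive Kolmogorov--Loveland random set are Martin-L\"of random. In fact the whole set is. Our proof uses the computation function of Miller and Martin \cite{MM68}. The device of holding back one bit while waiting for a test also occurs in \cite{Pet26}.

A set $A$ is \emph{autoreducible} if one oracle machine computes $A(j)$ from $A$, for every $j$, without querying $j$.

\begin{thm}\label{thm:kl}
For a set $A\le_{\mathrm T}\emptyset'$, and in particular for a left-r.e.\ set, the following are equivalent:
\begin{enumerate}[\scshape (i)]
\item $A$ is Martin-L\"of random.
\item $A$ is Kolmogorov--Loveland random.
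\item $A$ is PC-random and not autoreducible.
\end{enumerate}
\end{thm}

\begin{proof}
We noted above that \textsc{(i)} implies \textsc{(ii)}. On an autoreducible set, a gambler can take the least unread position, read the bits which the reduction requests without staking anything, and then double her capital on that position. She can repeat this forever, so \textsc{(ii)} implies \textsc{(iii)}.

Now suppose that $A$ is PC-random and not Martin-L\"of random. We show that $A$ is autoreducible. Let $(A_s)$ be a recursive approximation to $A$, let $(U_n)$ be a universal test, and let $c(\tau)$ be the least $s\ge|\tau|$ such that $A_s$ extends $\tau$. The partial-recursive function $c$ is defined on the prefixes of $A$. For $|\tau|=n$, let $C_\tau$ be the clopen set $U_{3n,c(\tau)}$, and note that $\lambda(C_\tau\mid\tau)\le2^{-2n}$. Put $M_n(\sigma)=2^{-n}$ if $|\sigma|\le n$, and otherwise
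\[
M_n(\sigma)=2^{-n}+2^n\bigl(\lambda(C_\tau\mid\sigma)-\lambda(C_\tau\mid\tau)\bigr),\qquad\text{where }\tau=\sigma\restr n.
\]
Then $\sum_nM_n$ is a partial martingale defined along $A$, and it reaches $2^n$ if $A\in C_{A\restr n}$. Hence there is an $n_0$ such that $A\notin C_{A\restr n}$ for all $n\ge n_0$.

Fix $j$. Neither $A\cup\{j\}$ nor $A\setminus\{j\}$ is Martin-L\"of random. Without querying $j$, we can therefore compute from $A$ the first stage $g(n)$ at which both sets lie in $U_{3n,g(n)}$. One of them is $A$, so
\[
n\le c(A\restr n)<g(n)\qquad(n\ge n_0).
\]
Search for an $n>\max\{j,n_0\}$ such that $A_s(j)$ is constant for $n\le s\le g(n)$. There is one because $A_s(j)$ converges. This range of stages includes $c(A\restr n)$, so the constant value is $A(j)$.
\end{proof}

\section{Scanning in a fixed order}

The strategy in Theorem~\ref{thm:kl} decides when to return to a position by looking at the bits. This freedom is necessary: the separation of Kastermans and Lempp \cite{KL10} has a left-r.e.\ witness.

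\begin{thm}\label{thm:inj}
There is a left-r.e.\ set which is injective random but not Martin-L\"of random.
\end{thm}

A left-r.e.\ construction cannot explore a region and then return to it, so it has to learn the gamblers' bets in passing. Suppose that the last position below $n$ which a gambler reads holds a 1. She faced the same bet earlier, when the approximation passed through the sequences with a 0 in that position. If she committed herself then, we know her average capital on the current string of length $n$ as soon as we arrive. A single such string with low capital is a safe place to stay, and it is cheap to put into a test.

\paragraph{Gamblers.} List effectively all pairs $(\pi_e,M_e)$, where $\pi_e$ is a partial-recursive injection whose domain is an initial segment of $\omega$ and $M_e$ is a partial martingale with positive values. By stage $s$ finite parts of these have been computed. The values $\pi_e(i)$ are computed in order, and only for $i<s$. When a value $\pi_e(i)=j$ appears, we say that $\pi_e$ \emph{announces} $j$. Let $\ell_{e,s}(n)$ be the least $\ell$ such that all positions below $n$ announced by $\pi_e$ by stage $s$ are among $\pi_e(0),\dots,\pi_e(\ell-1)$. This number is at most $s$, is non-decreasing in $n$ and $s$, and has a finite limit $\ell_e(n)$.

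\emph{Gambler $e$, started at $\sigma$ with capital $\eps<1$}, bets on the positions $\pi_e(0),\pi_e(1),\dotsc$. She stakes the same fractions of her capital as $M_e$ does, except that her bets on positions below $|\sigma|$ have stake 0. She \emph{retires} once her capital is at least 1, so it never exceeds 2. At stage $s$ she has made those bets which the computations so far determine. She is \emph{$n$-complete} on $X$ at stage $s$ if she has retired on $X$ or has made at least $\ell_{e,s}(n)$ bets on $X$.

Let $u_{e,s}(\rho)$ be the relative measure in $[\rho]$ of the sequences on which she is not $|\rho|$-complete at stage $s$. Let $L_{e,s}(\rho)$ be the mean of her stage $s$ capital over $[\rho]$, with the capital counted as 0 on those sequences. These rationals are computable, and they have the following properties.
\begin{enumerate}[(L1)]
\item $L_{e,s}(\rho0)+L_{e,s}(\rho1)\le2L_{e,s}(\rho)$.
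\item If $s\le s'$ and $\pi_e$ announces no position below $|\rho|$ at stages in $(s,s']$, then $L_{e,s}(\rho)\le L_{e,s'}(\rho)\le L_{e,s}(\rho)+2u_{e,s}(\rho)$.
\item $L_{e,s}(\sigma)\le\eps$ for her starting string $\sigma$.
\end{enumerate}
The first holds because $(n+1)$-completeness implies $n$-completeness. For the second, wherever she is $|\rho|$-complete at stage $s$ she remains so, and her further bets up to stage $s'$ are on positions at least $|\rho|$. Such bets are fair conditioned on $[\rho]$. For the third, all her bets with non-zero stakes are fair conditioned on $[\sigma]$.

\paragraph{Construction.} Put
\[
\eps_k=2^{-k-4},\quad c_k=3\sum_{i<k}\eps_i,\quad m_k=2k+7,\quad w_k(n)=(k+1)(n+m_{k+1}).
\]
Note that $c_k<1/2$. A \emph{call of level $k$} consists of a string $\sigma$ and gamblers $0,\dots,k-1$. Within a call we write $L_s=\sum_{e<k}L_{e,s}$. The call is \emph{valid} at stage $s$ if $L_s(\sigma)\le c_k$ and none of $\pi_0,\dots,\pi_{k-1}$ has announced a position below $|\sigma|+m_k$ since the call was made. The call fixes an $N>|\sigma|$ with
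\begin{equation}\label{eq:budget}
2^{-N}+\sum_{n\ge N}2^k(w_k(n)+1)2^{-n}\le\tfrac12\eps_k2^{-|\sigma|}.
\end{equation}
It keeps a \emph{pointer} $t$, initially $0.\sigma$. To \emph{pass} a string $\rho$ with $0.\rho=t$ is to move the pointer to the right endpoint of $[\rho]$.

Let $(U_n)$ be a test on $\R$ which captures all non-random reals in $[0,1]$. When the call takes a \emph{step} at stage $s$, it chooses the shortest extension $\rho$ of $\sigma$ with $0.\rho=t$ and $N\le|\rho|\le s$ which meets one of the following conditions. If there is none, it does nothing.
\begin{enumerate}[(a)]
\item $L_s(\rho)>c_k+\eps_k$.
\item $[\rho]\subseteq U_{N,s}$.
\item For some $S\subseteq\{0,\dots,k-1\}$, we have $u_{e,s}(\rho)\le\eps_k/(2k+2)$ for all $e\in S$, and this call has so far charged at most $w_k(|\rho|)$ strings of length $|\rho|$ to $S$.
\end{enumerate}
If (a) holds, the call passes $\rho$. Otherwise it \emph{selects} $\rho$, and if (c) holds it \emph{charges} $\rho$ to one such $S$. On selecting $\rho$ it makes a \emph{subcall} of level $k+1$ at $\rho$. The subcall inherits the $k$ gamblers and adds gambler $k$, started at $\rho$ with capital $\eps_k$.

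We begin with the call of level 0 at the empty string, which is always valid. At each stage we have a finite chain of calls, each a subcall of the one before. If one of them is invalid, we cancel the first invalid call and all later ones, and its parent passes the string it had selected. Otherwise the last call takes a step. A call which is never cancelled is \emph{permanent}.

The strings selected by one call are pairwise incomparable. By \eqref{eq:budget}, their total relative measure in $[\sigma]$ is at most $\eps_k/2$.

\begin{lemma}\label{lem:room}
The pointer of a call at $\sigma$ never reaches the right endpoint of $[\sigma]$.
\end{lemma}

\begin{proof}
Suppose it does, and consider the call up to that stage. It is valid throughout. Let $D$ be the union of the intervals of the selected strings together with, for each announcement of a position $j$ by one of $\pi_0,\dots,\pi_{k-1}$ during this time, the dyadic interval of length $2^{-j}$ which then contains the pointer. By validity each such $j$ is at least $|\sigma|+m_k$, so
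\[
\lambda(D\mid\sigma)\le\eps_k/2+k2^{1-m_k}<\eps_k.
\]
We claim that at all times, every maximal dyadic interval $[\rho]\subseteq[0.\sigma,t)$ satisfies
\begin{equation}\label{eq:inv}
L_s(\rho)+\lambda(D\mid\rho)\ge c_k+\eps_k.
\end{equation}
A string satisfies \eqref{eq:inv} when it is passed, either by (a) or because it was selected. By (L1) the inequality survives when two sibling intervals merge. When the stage advances, (L2) shows that $L_s(\rho)$ can drop only if some $j<|\rho|$ is announced. By maximality, the parent interval of $[\rho]$ contains the pointer, so in this case $[\rho]\subseteq D$ and \eqref{eq:inv} still holds. This proves the claim. At the final stage, \eqref{eq:inv} for $\rho=\sigma$ gives $L_s(\sigma)>c_k$, contrary to validity.
\end{proof}

\begin{lemma}\label{lem:settle}
Every permanent call has a permanent subcall.
\end{lemma}

\begin{proof}
Suppose that a permanent call of level $k$ at $\sigma$ has none. Then it takes infinitely many steps and eventually passes every string it chooses. Let $t_s$ be its pointer at the end of stage $s$, with $t_s=0.\sigma$ before the call is made, and let $\beta=\lim_st_s$.

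\medskip\noindent\emph{Step 1: $\beta$ is Martin-L\"of random.}
Otherwise there is a $\gamma>0$ such that $(\beta-\gamma,\beta+\gamma)\subseteq U_{N,n}$ for all large $n$. Take such an $n\ge N$ with $2^{-n}<\gamma$ and $t_n>\beta-\gamma$. All strings chosen by stage $n$ have length at most $n$. By induction, at each later step the pointer is a multiple of $2^{-n}$, the string of length $n$ at the pointer satisfies (b), and so a string of length at most $n$ is chosen. The pointer thus advances by at least $2^{-n}$ infinitely often, which is impossible.

\medskip
Let $B$ be the binary expansion of $\beta$. For a string $\tau$, let $\arr(\tau)$ be the first $s$ with $t_s\ge0.\tau$. For almost all $n$,
\begin{equation}\label{eq:late}
\begin{gathered}
\arr(B\restr n)>n,\text{ and no $\pi_e$ with $e<k$ announces}\\
\text{a position $j\le n$ at or after stage }\arr(B\restr n).
\end{gathered}
\end{equation}
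Indeed, take the intervals $[t_s,t_s+2^{-n}]$ for which either $s=n$ or one of these $\pi_e$ announces a position $j\le n$ at stage $s$. They form a Solovay test, and each failure of \eqref{eq:late} puts $\beta$ into one of them. Let $S$ be the set of gamblers who make infinitely many bets on $B$, and let $\delta=\eps_k/(2k+2)$.

\medskip\noindent\emph{Step 2: only finitely many prefixes $\tau$ of $B$ satisfy}
\begin{equation}\label{eq:goal}
u_{e,\arr(\tau)}(\tau)\le\delta\quad\text{for all }e\in S.
\end{equation}
A gambler $e\notin S$ makes the same finitely many bets on a whole neighborhood of $B$. Once she has made them, $L_{e,s}(\rho)$ cannot increase for any $[\rho]$ inside that neighborhood. For large $n$, a selected string $\rho$ of length $n$ is selected after this time and lies inside all these neighborhoods, since it is selected at a stage $s\ge n$.

Suppose that such a $\rho$ is charged to $S$. Condition (a) failed at its selection. By (L2) and (L3), until one of $\pi_0,\dots,\pi_k$ announces a position below $n+m_{k+1}$, the sum at $\rho$ over the subcall's gamblers is at most
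\[
c_k+\eps_k+2k\delta+\eps_k\le c_{k+1}.
\]
So the subcall can be cancelled only through such an announcement, and there are at most $w_k(n)$ of them. Hence for large $n$ the counting requirement in (c) always holds for $S$.

Now let $\tau$ be a long prefix of $B$. The pointer moves only across dyadic intervals to the left of $\beta$, so $t_{\arr(\tau)}=0.\tau$, and the call takes a step at the next stage. If \eqref{eq:goal} held, then by \eqref{eq:late} the string $\tau$ would satisfy (c) at that step. The call would choose a prefix of $\tau$ and eventually pass it, moving the pointer beyond $\beta$. This proves Step~2. In the remaining steps we contradict it.

\medskip\noindent\emph{Step 3: windows and spare positions.}
For a sequence $Y$, let $b_0=0$. Given $b_i$, let $a_i$ be the least $a>b_i$ such that $\arr(Y\restr a)$ is defined and at least $a$, and at that stage all gamblers in $S$ are $b_i$-complete on all of $[Y\restr a]$. Then put
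\[
b_{i+1}=a_i+\arr(Y\restr a_i)+1.
\]
Both $a_i$ and $b_{i+1}$ are determined by $Y\restr a_i$. For $Y=B$ all these numbers exist, by \eqref{eq:late} and the definition of $S$. We call $[a_i,b_{i+1})$ the $i$th \emph{window}.

For $b>0$, let the \emph{spare position} $r_{e,s}(b)$ be the largest position below $b$ which is not of the form $\pi_e(p)$ with $p<\ell_{e,s}(b)-1$. It exists because the last of the first $\ell_{e,s}(b)$ positions, if there is one, lies below $b$. Let $r_e(b)$ be its limit. Whether a gambler has made her $\ell$th bet, or has retired before it, depends only on the first $\ell-1$ bits she reads. So the bit at $r_{e,s}(b)$ has no influence on whether gambler $e$ is $b$-complete at stage $s$.

Let $[a,b)$ be a sufficiently late window of $B$, let $e\in S$, and let $r=r_e(b)$. The last position below $b$ in the order $\pi_e$ is at most $r$, so $\ell_e(b)=\ell_e(r+1)$. By \eqref{eq:late} we have $\ell_e(a)\le\arr(B\restr a)<b-a$. If $r<a$, then $\ell_e(b)=\ell_e(a)$ and all of $[a,b)$ would be among the first $\ell_e(a)$ values of $\pi_e$, which is impossible. Thus $r\in[a,b)$. Using \eqref{eq:late} again,
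\begin{equation}\label{eq:final}
\ell_{e,s}(b)=\ell_e(b)\quad\text{for all }s\ge\arr(B\restr r).
\end{equation}
For $j\in[a,b)$ we now have
\[
j=r\iff j=r_{e,\arr(B\restr j)}(b).
\]
The forward direction follows from \eqref{eq:final}. Conversely, the right side says that all positions strictly between $j$ and $b$ have been announced by stage $\arr(B\restr j)$. By \eqref{eq:late}, no position below $b$ is then announced later.

A left-to-right gambler on $B$ can therefore recognize the positions $r_e(b)$, for $e\in S$, just before reading them. It follows that in infinitely many windows $B$ has a 1 at all these positions. Otherwise she starts with capital 1 at a late window. In each window she stakes $2^{-k}$ on 0 at the first such position, doubles her stake after each loss, and stops at her first win. There are at most $k$ such positions in a window, so she can afford this, and she gains $2^{-k}$ in every window. This contradicts Step~1.

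\medskip\noindent\emph{Step 4: the bets were made in advance.}
If $Y$ extends a string which the call passes, let $\pass(Y)$ be the stage at which this happens. For such $Y$ we have $a_i\le\arr(Y\restr a_i)\le\pass(Y)$ whenever $a_i$ exists. So there is a last defined $b_i$, which we call $b(Y)$, and we can compute it from a finite prefix of $Y$. If $b(Y)>0$, then for each $e\in S$ let $j=r_{e,\pass(Y)}(b(Y))$ and put into a set $H_j$ the sequence obtained from $Y$ by flipping bit $j$. The sets $H_j$ are uniformly effectively open, and $\sum_j\lambda(H_j)\le k$. Let $H_j^*$ be the union of all $[\rho]$ with $\lambda(H_j\mid\rho)>\delta$. Then $\lambda(H_j^*)\le\lambda(H_j)/\delta$, so these sets form a Solovay test, and $B\notin H_j^*$ for almost all $j$.

Take a late window $[a,b)$ of $B$ with $B(r_e(b))=1$ for all $e\in S$, and let $\tau=B\restr b$. Fix $e\in S$ and let $r=r_e(b)$. Suppose that gambler $e$ is not $b$-complete on $X\in[\tau]$ at stage $\arr(\tau)$. Let $Y$ be $X$ with bit $r$ changed to 0. Then $Y$ extends $B\restr r$ and lies to the left of $\tau$, so
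\[
\arr(B\restr r)\le\pass(Y)\le\arr(\tau).
\]
By \eqref{eq:final} and the choice of the spare position, she is not $b$-complete on $Y$ at any stage from $\arr(B\restr r)$ to $\pass(Y)$. This range contains $\arr(Y\restr a')$ for every $a'>b$. Since $r\ge a$, the interval $[a,b)$ is also a window of $Y$, and we have just shown that it is the last one. Hence $b(Y)=b$, and \eqref{eq:final} gives $X\in H_r$.

As $B\notin H_r^*$, we conclude that $u_{e,\arr(\tau)}(\tau)\le\lambda(H_r\mid\tau)\le\delta$. So infinitely many prefixes of $B$ satisfy \eqref{eq:goal}, contrary to Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
By Lemma~\ref{lem:settle} there are permanent calls of all levels, at strings $\sigma_0,\sigma_1,\dotsc$, each properly extending the one before. Let $A=\bigcup_k\sigma_k$. The strings at which calls of level $k$ are ever made have total measure at most $2^{-k}$, by \eqref{eq:budget} and induction. They form a Martin-L\"of test which captures $A$.

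Suppose that $\pi_e$ is total and $M_e$ succeeds on $A\circ\pi_e$. Gambler $e$, started at $\sigma_{e+1}$, alters only finitely many of its stakes, and $M_e$ is positive. So she retires on $A$, and hence on a neighborhood of $A$. Then $L_{e,s}(\sigma_k)\ge1>c_k$ for all large $k$ and $s$, although the call at $\sigma_k$ is permanent. Thus $A$ is injective random.

Finally, by Lemma~\ref{lem:room} the pointer of the last call in the chain never decreases from one stage to the next. It converges to $\real(A)$, which is irrational, so $A$ is left-r.e.
\end{proof}

\section{Consequences for numberings}

A \emph{left-r.e.\ numbering} of a class is a uniformly left-r.e.\ list of its members. A numbering of all left-r.e.\ sets is \emph{acceptable} if indices from any other left-r.e.\ numbering can be recursively translated into it. Counting quantifiers gives a $\Pi_4$ index set for each betting notion in this paper. For two of them the truth is simpler.

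\begin{cor}\label{cor:index}
Let $\mathcal C$ be the class of left-r.e.\ sets $A$ such that $\real(A)$ and $\real(A)+1/3$ are PC-random, or the class of left-r.e.\ Kolmogorov--Loveland random sets. Then:
\begin{compactenum}[\scshape (i)]
\item $\mathcal C$ has a left-r.e.\ numbering without repetitions,
\item the left-r.e.\ sets outside $\mathcal C$ have no left-r.e.\ numbering, and
\item the index set of $\mathcal C$ is $\Sigma_3$-complete in every acceptable numbering.
\end{compactenum}
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:kl}, $\mathcal C$ consists of the left-r.e.\ Martin-L\"of random sets. For this class the three statements are proved in \cite{BK09} and \cite[Section~3]{KST}.
\end{proof}

\noindent
Partiality is essential in Theorem~\ref{thm:main}. Computable randomness is preserved under adding a rational \cite{BMN16}, so with total martingales the second grid changes nothing, and the index set remains $\Pi_4$-complete \cite[Section~5]{KST}. Table~\ref{tab:summary} collects our results.

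\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|}
\hline
\textsf{Condition on a left-r.e.\ real $x$} & \textsf{Implies Martin-L\"of random?}\\ \hline
$x$, $x+q$ PC-random; $q$ has bounded runs & yes [\ref{thm:main}]\\ \hline
$x$, $x+q$ PC-random; any other $q$ & no [\ref{thm:runs}]\\ \hline
$x$ Kolmogorov--Loveland random & yes [\ref{thm:kl}]\\ \hline
$x$ injective random & no [\ref{thm:inj}]\\ \hline
\end{tabular}
\caption{Betting conditions on left-r.e.\ reals. The shift $q$ is recursive.}
\label{tab:summary}
\end{center}
\end{table}

By Theorem~\ref{thm:inj}, the proof of Corollary~\ref{cor:index} does not apply to injective randomness.

\begin{ques}
Is the index set of the left-r.e.\ injective random sets $\Pi_4$-complete in an acceptable numbering?
\end{ques}

\end{document}
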